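\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\numberwithin{equation}{section}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\M}{\mathsf{M}}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmpl}[thrm]{Example}

\begin{document}
\title{S-unit equations in matrix groups and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\K$ be a global field and $\Gamma$ be a finitely generated subgroup of $\GL_n(\K)$.
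We consider S-unit equations whose unknowns range over $\Gamma$, and more generally polynomial equations and inequations in the entries of unknown elements of $\Gamma$.
We show that solvability of such systems is decidable if and only if $\Gamma$ is virtually diagonalizable.
The ``if'' direction is the commutative theory. Our contribution is undecidability for \emph{every} other group, including arbitrarily thin free groups without unipotent elements.

For groups of integer matrices we prove more: unless $\Gamma$ is virtually diagonalizable, every recursively enumerable subset of $\Gamma^m$ is the projection of the solution set of one equation.
Over $\Q$ and over function fields, our undecidability proofs are independent of the recent work on Hilbert's tenth problem over number fields.
\end{abstract}

\section{Introduction}

Many decision problems about linear recurrences, commuting matrices and metabelian groups lead to an \emph{S-unit equation}
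\begin{equation}\label{eq:classical}
x_1m_1+\cdots+x_rm_r=m_0,
\end{equation}
where the unknowns range over a finitely generated group of units.
Over fields of characteristic $p$, Derksen and Masser~\cite{DM} gave an effective description of the solutions.
Dong and Shafrir~\cite{DS1} extended it to modules with $p^e$-torsion, and reduced the case of arbitrary torsion to exponential equations over $\Z$.
Over number fields, the solutions have become computable through the effective forms of Vojta's conjecture released in December 2026~\cite{AAC,Vojta}.
On the other hand, Dong~\cite{Dong} proved undecidability over a module of characteristic zero with a unipotent action.

In all these results the unknowns commute.
In this paper we ask for which matrix groups, commutative or not, S-unit equations can be solved by an algorithm.

Let $\K$ be a \emph{global field}, that is, a finite extension of $\Q$ or of $\mathbb{F}_p(X)$.
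Let $\Gamma\le\GL_n(\K)$ be finitely generated.
An \emph{S-unit equation} over the $\Gamma$-module $\K^n$ is an equation
\begin{equation}\label{eq:module}
w_1(x_1,\ldots,x_k)\cdot m_1+\cdots+w_r(x_1,\ldots,x_k)\cdot m_r=m_0,
\end{equation}
where $m_0,\ldots,m_r\in\K^n$, the unknowns $x_i$ range over $\Gamma$, and each $w_j$ is a word in the unknowns and in constants from $\Gamma$.
Words play the role of the monomials of~\cite{DS1}.
More generally, a \emph{unit equation} over $\Gamma$ is an equation
\begin{equation}\label{eq:poly}
P(x_1,\ldots,x_k)=0,
\end{equation}
where $P$ is a polynomial over $\K$ in the entries of the $x_i$.
The two forms are equivalent when $\Gamma$ spans $\M_n(\K)$ (Lemma~\ref{lem:words}).
The \emph{Unit Problem} for $\Gamma$ asks whether a given finite system of equations $P=0$ and inequations $P\ne0$ has a solution.
The group $\Gamma$ is fixed.

For $\Gamma=\SL_2(\Z)$ this problem is plainly undecidable, because an entry can be any integer.
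The difficulty lies with groups such as
\begin{equation}\label{eq:schottky}
\Gamma_N=\left\langle \begin{pmatrix}2&1\\1&1\end{pmatrix}^N,\ \begin{pmatrix}1&1\\1&2\end{pmatrix}^N\right\rangle,\qquad N\text{ large}.
\end{equation}
This group is free, so its word equations and inequations are decidable~\cite{Makanin}.
All its elements are diagonalizable.
It has only $O(X^\epsilon)$ elements of norm at most $X$, where $\epsilon\to0$ as $N\to\infty$.

\paragraph*{Main results, comparison with previous work and applications.}
We call $\Gamma$ \emph{virtually diagonalizable} if a subgroup of finite index is diagonal in some basis over the algebraic closure $\overline\K$.
Our main result is a complete classification.

\begin{thrm}\label{thm:main}
Let $\K$ be a global field and $\Gamma$ be a finitely generated subgroup of $\GL_n(\K)$.
The Unit Problem for $\Gamma$ is decidable if and only if $\Gamma$ is virtually diagonalizable.
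\end{thrm}

For integer matrices no inequation is needed, and the full Davis--Putnam--Robinson--Matiyasevich theorem holds inside $\Gamma$.

\begin{thrm}\label{thm:integer}
Let $\Gamma$ be a subgroup of $\GL_n(\Z)$ that is not virtually diagonalizable.
\begin{enumerate}[nosep,label=(\arabic*)]
\item There are $k,M\ge1$ and a polynomial $P$ with integer coefficients such that $M\Z\subseteq P(\Gamma^k)$.
\item Every recursively enumerable subset of $\Gamma^m$ is the projection of the solution set of a single unit equation.
\item Solvability of a single unit equation over $\Gamma$ is undecidable, even for some fixed degree and number of unknowns.
\end{enumerate}
\end{thrm}

In the language of modules, these theorems read as follows.

\begin{cor}\label{cor:module}
Let $\Gamma$ be as in Theorem~\ref{thm:main}, and suppose that it spans $\M_n(\K)$.
Solvability of systems of S-unit equations~\eqref{eq:module} and their negations is decidable if and only if $\Gamma$ is virtually abelian.
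If $\Gamma\le\GL_n(\Z)$ is not virtually abelian, then solvability of a single S-unit equation over $\Z^n$ is undecidable.
\end{cor}

This applies to the module $\Z^2$ over each group~\eqref{eq:schottky}.
By Theorem~\ref{thm:integer}(2), even the relation ``$x$ and $y$ have the same word length'' in $\Gamma_N$ is defined by one equation with auxiliary unknowns.

The class of groups in Theorem~\ref{thm:main} has appeared before.
Corvaja, Demeio, Rapinchuk, Ren and Zannier~\cite{CDRRZ} showed that in characteristic zero, the finitely generated virtually diagonalizable groups are exactly those with a purely exponential parametrization.
Thus the other groups cannot be treated by substituting such a parametrization.
Our theorem shows that they cannot be treated by any algorithm.

The closest undecidability result we know is due to Hieronymi, Walsberg and Xu~\cite{HWX}: the real field expanded by a discrete matrix group that is not virtually abelian defines $\Z$.
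Their definitions are first-order, and use the order and quantifiers over $\R$.
Here all quantifiers are existential and range over $\Gamma$, no order is available, and $\Gamma$ need not be discrete.

We mention three further consequences.
\begin{itemize}[nosep]
\item The Unit Problem is undecidable for every finitely generated matrix \emph{monoid} of exponential growth over $\K$ (Proposition~\ref{prop:growth} and Theorem~\ref{thm:h10}).
\item For $\Gamma$ as in Theorem~\ref{thm:integer}, it is undecidable whether a given hyperplane meets a fixed orbit in a fixed representation of some power $\Gamma^k$. Take the dual of the space of polynomials of bounded degree, and the orbit of evaluation at the identity.
\item If $\K$ is a number field and $\Gamma$ is not virtually diagonalizable, then $(\mathbb{C},+,\cdot,\Gamma)$ defines $\K$ with parameters (Proposition~\ref{prop:field}). It therefore defines $\Z$, by~\cite{Robinson}.
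\end{itemize}

\medskip
Two parts of Theorem~\ref{thm:main} rest on recent preprints.
Decidability in characteristic zero uses Theorem~\ref{thm:comm}(2).
Undecidability over number fields other than $\Q$ uses Theorem~\ref{thm:h10}(3).
Undecidability over $\Q$, the whole classification in positive characteristic, and Theorem~\ref{thm:integer} need neither.
We do not know whether the classification extends to all finitely generated fields, or whether inequations can always be dispensed with.

\section{Preliminaries}

\paragraph*{Polynomials in matrix entries.}
We write $E_{ij}$ for the matrix units.

\begin{lem}\label{lem:words}
If $\Gamma$ spans $\M_n(\K)$, then each equation~\eqref{eq:poly} can be effectively rewritten as an equation~\eqref{eq:module} with the same solutions.
\end{lem}
\begin{proof}
We have $E_{1i}xE_{j1}=x_{ij}E_{11}$ for every matrix $x$.
Hence $P(x_1,\ldots,x_k)E_{11}$ is a linear combination of products of unknowns and matrix units.
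Expand each matrix unit as a linear combination of elements of $\Gamma$, and apply the result to the first basis vector.
\end{proof}

\begin{lem}\label{lem:jordan}
Let $\K$ have characteristic zero, and let $g\in\GL_n(\K)$ be non-diagonalizable over $\overline\K$.
There is a polynomial $f$ over $\K$ in the entries of two matrices such that $f(g^m,g^{-m})=m$ for all $m\in\Z$.
\end{lem}
\begin{proof}
Let $g=su$ be the Jordan decomposition, so $u\ne1$.
The algebra $\K[g]$ is the direct sum of $\K[s]$ and its nilradical.
The projection $\sigma\colon\K[g]\to\K[s]$ is an algebra homomorphism sending $g$ to $s$.
Extend it linearly to $\M_n(\K)$.
Then $g^m\sigma(g^{-m})=u^m$.
The logarithm is a polynomial on unipotent matrices, and $\log u^m=m\log u$.
Compose with a linear form that takes the value $1$ at $\log u$.
\end{proof}

\begin{lem}\label{lem:solvable}
A virtually solvable matrix group all of whose elements are diagonalizable is virtually diagonalizable.
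\end{lem}
\begin{proof}
By the Lie--Kolchin theorem, a subgroup of finite index is triangular over $\overline\K$.
Its commutators are unipotent and diagonalizable, hence trivial.
Commuting diagonalizable matrices are simultaneously diagonalizable.
\end{proof}

\paragraph*{Commutative S-unit equations.}
We refer to~\cite{DS1} for $p$-normal and $p$-automatic sets.
We only need that $p$-normal sets are effectively $p$-automatic, and that emptiness of a Boolean combination of $p$-automatic sets is decidable.

\begin{thrm}\label{thm:comm}
Let $L$ be a global field and $c_1,\ldots,c_r\in L^\times$.
\begin{enumerate}[nosep,label=(\arabic*)]
\item Suppose $L$ has characteristic $p>0$. Given homomorphisms $\chi_i\colon\Z^N\to L^\times$, the set $\{z\in\Z^N\mid\sum_ic_i\chi_i(z)=0\}$ is effectively $p$-normal.
\item Suppose $L$ is a number field. Given a finitely generated group $U\le L^\times$, one can compute the finitely many solutions in $U^r$ of $\sum_ic_ix_i=1$ that have no vanishing subsum.
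\end{enumerate}
\end{thrm}

Part (1) is due to Derksen and Masser~\cite{DM}; see~\cite[Theorem~1.1]{DS2} for this form.
Part (2) follows from the effective truncated Vojta inequality~\cite{AAC}, \cite[Theorem~A]{Vojta}, since S-units have bounded counting function.
For the descent on exceptional sets, see~\cite[Section~6]{Goel} and~\cite[Sections~2--3 and Appendix~A]{Kra}.

\paragraph*{Hilbert's tenth problem.}

\begin{thrm}\label{thm:h10}\leavevmode
\begin{enumerate}[nosep,label=(\arabic*)]
\item Every recursively enumerable subset of $\Z^m$ is the projection of the set of integer zeros of a polynomial over $\Z$~\cite{Mat}.
\item Solvability of polynomial equations over a global function field is undecidable~\cite{Pheidas,Shl,Eis}.
\item In every number field, $\Z$ is existentially definable. In particular, solvability of polynomial equations over that field is undecidable~\cite[Theorem~A]{NF}.
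\end{enumerate}
\end{thrm}

Undecidability over $\Q$ was first obtained in~\cite{H10Q}.

\paragraph*{Random walks on the torus.}
He and de Saxc\'e~\cite{HS} proved the following extension of a theorem of Bourgain, Furman, Lindenstrauss and Mozes~\cite{BFLM}.

\begin{thrm}[{\cite[Theorem~1.2]{HS}}]\label{thm:walk}
Let $d\ge2$, and let $\nu$ be a finitely supported symmetric probability measure on $\SL_d(\Z)$.
Suppose its support generates a group that is irreducible on $\R^d$ and has connected Zariski closure.
Let $Y_r$ be the $(1,1)$-entry of a product of $r$ independent matrices with law $\nu$, and put $\phi_r(\theta)=\mathbb{E}\,e^{2\pi i\theta Y_r}$.
There are $\lambda>0$ and $C\ge1$ with the following property. If
\[
0<t<\tfrac12,\qquad r\ge C\log(1/t),\qquad |\phi_r(\theta)|\ge t,
\]
then $\theta$ lies within $e^{-\lambda r}$ of a rational number with denominator at most $t^{-C}$.
\end{thrm}

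This is their theorem for the starting point $(\theta,0,\ldots,0)$ and the frequency $(1,0,\ldots,0)$.
Any positive $\lambda$ below the top Lyapunov exponent is allowed, and that exponent is positive by Furstenberg's theorem.

\section{Hilbert's tenth problem to unit equations}\label{sec:undec}

\subsection{Overview and examples}
In this section we prove the undecidability statements.
The first idea is that a set of exponential growth is never far from the whole field.

\begin{exmpl}
Let $B$ be the set of natural numbers whose base-$4$ digits are $0$ or $1$.
It has about $\sqrt X$ elements below $X$.
The map $(b_1,b_2)\mapsto b_1+2b_2$ is injective on $B^2$.
For any $z\in\Q$, the map $(b_0,b_1,b_2)\mapsto zb_0+b_1+2b_2$ sends about $X^{3/2}$ triples to $O(X)$ values, so it is not injective.
A collision gives
\[
z=\frac{(b_1'-b_1)+2(b_2'-b_2)}{b_0-b_0'},\qquad b_0\ne b_0'.
\]
Thus six elements of $B$ suffice to represent any rational number. \hfill$\blacksquare$
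\end{exmpl}

Apart from the choice of coefficients, this argument only uses counting.
It therefore applies to the entries of a matrix group.
It has two drawbacks: it needs an inequation, and it produces a field, whereas Matiyasevich's theorem concerns $\Z$.

\paragraph*{Organization of this section.}
\begin{enumerate}[nosep]
\item In Subsection~\ref{sub:field} we recover the field $\K$ from $\Gamma$.
\item In Subsection~\ref{sub:integer} we remove the denominator when $\Gamma\le\GL_n(\Z)$. We use the circle method with two random walks of different lengths.
\item In Subsection~\ref{sub:padic} we treat all subgroups of $\GL_n(\Q)$ without Theorem~\ref{thm:h10}(3). The main case reduces to a group that is discrete at one prime $p$. There we define multiplication on the $p$-adic valuations.
\end{enumerate}

\subsection{Recovering the field}\label{sub:field}
The use of an extremal injective linear form in the next proof is in the spirit of Edgar and Miller~\cite{EM}.

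\begin{prop}\label{prop:growth}
Let $\Sigma\subseteq\M_n(\K)$ be a finitely generated monoid of exponential growth.
There are a matrix entry $\beta(x)=x_{ij}$ and elements $\theta_1,\ldots,\theta_s\in\K$ such that every $z\in\K$ can be written as
\[
z=\frac{\sum_{l=1}^s\theta_l\big(\beta(y_l)-\beta(x_l)\big)}{\beta(x_0)-\beta(y_0)},\qquad x_l,y_l\in\Sigma,\quad\beta(x_0)\ne\beta(y_0).
\]
\end{prop}
\begin{proof}
Let $\Sigma_r$ be the set of products of at most $r$ generators.
A matrix is determined by its $n^2$ entries.
So there are an entry $\beta$ and $\delta>0$ such that $|\beta(\Sigma_r)|\ge e^{\delta r}$ for infinitely many $r$.
Put $B=\beta(\Sigma)$.
Call $\theta\in\K^s$ \emph{independent} if $b\mapsto\sum_l\theta_lb_l$ is injective on $B^s$.
The tuple $(1)$ is independent.

We bound the length of independent tuples.
Let $h(z)=\sum_v\log\max(1,|z|_v)$ be the height on $\K$.
There is a constant $\kappa$ such that at most $e^{\kappa(t+1)}$ elements of $\K$ have height at most $t$.
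There are also constants $C_v\ge1$, almost all equal to $1$, such that $|b|_v\le C_v^r$ for all $b\in\beta(\Sigma_r)$.
Put $c=\sum_v\log C_v$.
Estimating at each place gives
\[
h\Big(\sum_l\theta_lb_l\Big)\le cr+O_\theta(1)\qquad\text{for }b_1,\ldots,b_s\in\beta(\Sigma_r).
\]
Note that $c$ does not depend on $s$ or $\theta$.
If $\theta$ is independent, then $s\delta r\le\kappa cr+O_\theta(1)$ for infinitely many $r$.
Hence $s\le\kappa c/\delta$.

Choose an independent $\theta$ of maximal length, and let $z\in\K$.
The tuple $(z,\theta_1,\ldots,\theta_s)$ is not independent.
So there are distinct $b,b'\in B^{s+1}$ with $z(b_0-b_0')=\sum_{l\ge1}\theta_l(b_l'-b_l)$.
Independence of $\theta$ forces $b_0\ne b_0'$.
\end{proof}

\begin{prop}\label{prop:field}
Let $\Gamma\le\GL_n(\K)$ be finitely generated and not virtually diagonalizable.
There are $k\ge1$ and polynomials $P,Q$ over $\K$ such that
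\[
\K=\{P(x)/Q(x)\mid x\in\Gamma^k,\ Q(x)\ne0\}.
\]
Consequently, systems with unknowns in both $\Gamma$ and $\K$ reduce to the Unit Problem for $\Gamma$.
\end{prop}
\begin{proof}
If $\Gamma$ has exponential growth, apply Proposition~\ref{prop:growth}.
Otherwise $\Gamma$ is virtually nilpotent, by the theorems of Tits, Milnor and Wolf~\cite{Tits,Milnor,Wolf}.
The identity component $G$ of its Zariski closure is then, over $\overline\K$, the direct product of a torus and a unipotent group $U$.

The projection of $\Gamma\cap G$ to $U$ is finitely generated.
It is infinite, because $\Gamma$ is not virtually diagonalizable.
In positive characteristic, a finitely generated unipotent group is nilpotent and torsion, hence finite.
So $\K$ is a number field, and $\Gamma$ has a non-diagonalizable element.
Let $f$ be given by Lemma~\ref{lem:jordan}, and let $\omega_1,\ldots,\omega_s$ be a $\Q$-basis of $\K$.
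Take $P=\sum_l\omega_lf(x_l,y_l)$ and $Q=f(x_0,y_0)$.

For the last assertion, replace each unknown in $\K$ by $P/Q$ in fresh unknowns, require $Q\ne0$, and clear denominators.
\end{proof}

\subsection{Integer matrices}\label{sub:integer}
In this subsection we prove Theorem~\ref{thm:integer}.

\begin{lem}\label{lem:waring}
In the setting of Theorem~\ref{thm:walk}, there are $k,M\ge1$ such that every multiple of $M$ has the form $\sum_{l=1}^{2k}(b_l-b_l')$, where the $b_l,b_l'$ are $(1,1)$-entries of elements of the group.
\end{lem}
\begin{proof}
Choose $A>\lambda$ such that $|Y_r|\le e^{Ar}$ for all $r\ge1$. Put
\[
\eta=\frac{\lambda}{2A},\qquad\tau=\frac{\eta\min(1,\lambda)}4,\qquad q_0=\lceil16^C\rceil,\qquad M=q_0!.
\]
Fix an integer $k\ge8C$ with $2k\tau/C>A$.
Let $z\in M\Z$, and let $r$ be large in terms of $z$ and these constants. Put
\[
s=\lfloor\eta r\rfloor,\qquad Q=e^{\tau r},\qquad\varepsilon=e^{-\lambda r}.
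\]
Add $k$ differences of copies of $Y_r$ and $k$ differences of copies of $Y_s$, all copies being independent.
The probability that this sum equals $z$ is
\begin{equation}\label{eq:integral}
\int_{\R/\Z}|\phi_r(\theta)|^{2k}\,|\phi_s(\theta)|^{2k}\cos(2\pi z\theta)\,d\theta.
\end{equation}
It suffices to show that this integral is positive.

For each $\alpha\in\Q/\Z$ with denominator at most $Q$, let $I_\alpha$ be the closed arc with centre $\alpha$ and radius $\varepsilon$.
These arcs are disjoint because $2\tau<\lambda$.
Put $W=\int_{I_0}|\phi_r|^{2k}$.
We have $|\phi_r(\theta)|\ge1-2\pi|\theta|e^{Ar}$.
Hence $|\phi_r(\theta)|^{2k}\ge1/2$ for $|\theta|\le e^{-Ar}/(8\pi k)$, and
\[
W\ge e^{-Ar}/(8\pi k).
\]

\emph{Outside the arcs.}
Theorem~\ref{thm:walk} with $t=Q^{-1/C}$ gives $|\phi_r|<Q^{-1/C}$.
This region contributes at most $e^{-2k\tau r/C}=o(W)$ in absolute value.

\emph{The long walk on the arcs.}
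We claim that
\begin{equation}\label{eq:majorant}
\int_{I_\alpha}|\phi_r|^{2k}\le3W\qquad\text{for every }\alpha.
\end{equation}
This is Wiener's classical majorant argument.
Let $T(\theta)=\max(0,1-\|\theta\|/\varepsilon)$, where $\|\theta\|$ is the distance to $\Z$.
Both $T$ and $|\phi_r|^{2k}$ have non-negative Fourier coefficients.
Therefore, for every real $\gamma$,
\[
\int|\phi_r(\theta)|^{2k}T(\theta-\gamma)\,d\theta\le\int|\phi_r(\theta)|^{2k}T(\theta)\,d\theta\le W.
\]
The translates of $T$ by $\alpha-\varepsilon$, $\alpha$ and $\alpha+\varepsilon$ sum to $1$ on $I_\alpha$.
This proves~\eqref{eq:majorant}.

\emph{The short walk on the arcs.}
For $\theta\in I_\alpha$ we have
\begin{equation}\label{eq:constant}
|\phi_s(\theta)-\phi_s(\alpha)|\le2\pi\varepsilon e^{As}\le2\pi e^{-\lambda r/2}\le Q^{-1/(2C)}.
\end{equation}
Suppose $\alpha$ has reduced denominator $q$ with $q_0\le q\le Q$.
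We claim that $|\phi_s(\alpha)|<q^{-1/(2C)}$.
Otherwise Theorem~\ref{thm:walk} applies with $t=q^{-1/(2C)}$, since $s\ge\frac12\log q$.
It places $\alpha$ within $e^{-\lambda s}$ of a rational number with denominator at most $q^{1/2}$.
That number differs from $\alpha$, so their distance is at least $q^{-3/2}\ge e^{-3\tau r/2}>e^{-\lambda s}$, a contradiction.

By~\eqref{eq:constant}, it follows that $|\phi_s|\le2q^{-1/(2C)}\le q^{-1/(4C)}$ on $I_\alpha$.
Thus $|\phi_s|^{2k}\le q^{-4}$ there.
There are at most $q$ arcs with denominator $q$.
By~\eqref{eq:majorant}, the arcs with $q\ge q_0$ contribute at most
\[
3W\sum_{q\ge16}q^{-3}\le W/150
\]
in absolute value.

\emph{Small denominators.}
If $q<q_0$, then $z\alpha\in\Z$, so $\cos(2\pi z\theta)\ge1/2$ on $I_\alpha$.
These arcs have non-negative contribution.
On $I_0$ we also have $|\phi_s|^{2k}\ge1/2$ by~\eqref{eq:constant}, so $I_0$ contributes at least $W/4$.

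Altogether, \eqref{eq:integral} is at least $W/4-W/150-o(W)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
(1) It suffices to find $P$ with rational coefficients, since we can then clear denominators and enlarge $M$.
If $\Gamma$ has a non-diagonalizable element, apply Lemma~\ref{lem:jordan}.
Otherwise $\Gamma$ is not virtually solvable, by Lemma~\ref{lem:solvable}.
By the Tits alternative, we may replace $\Gamma$ by a free subgroup of rank two.

Let $G$ be the identity component of the Zariski closure of $\Gamma$.
It is a non-solvable $\Q$-subgroup of $\SL_n$.
The group $\Gamma_0=\Gamma\cap G$ is finitely generated and Zariski dense in $G$.

We construct an absolutely irreducible representation of $G$ over $\Q$.
Let $\mathfrak h\ne0$ be the Lie algebra of the quotient of $G$ by its radical.
Let $\mathfrak n$ be the nilradical of a Borel subalgebra of $\mathfrak h\otimes\overline\Q$, and let $u=\dim\mathfrak n$.
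Then $\wedge^u\mathfrak n$ is a highest weight line in $\wedge^u\mathfrak h\otimes\overline\Q$.
Its weight is the sum of the positive roots, which is non-zero.
So its $G$-translates span an irreducible representation of dimension $d\ge2$.
All Borel subalgebras are conjugate, so the set of translates is Galois-stable.
Hence this representation is defined over $\Q$.

Its matrix coefficients are polynomials over $\Q$, so they have bounded denominators on $\Gamma_0$.
Thus $\Gamma_0$ preserves a lattice.
In a basis of this lattice we obtain $\rho\colon G\to\SL_d$ with $\rho(\Gamma_0)\le\SL_d(\Z)$.
The group $\rho(\Gamma_0)$ is irreducible on $\R^d$, and its Zariski closure $\rho(G)$ is connected.

Let $f$ be a polynomial over $\Q$ that agrees with $\rho(x)_{11}$ on $G$.
Apply Lemma~\ref{lem:waring} to the uniform measure on a finite symmetric generating set of $\rho(\Gamma_0)$.
It shows that $P=\sum_{l=1}^{2k}(f(x_l)-f(y_l))$ has the required property.

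(2) By Theorem~\ref{thm:h10}(1), the given set is defined by the solvability of an equation $F(x,z_1,\ldots,z_l)=0$ in integers $z_i$.
By (1), the numbers $P(y)+c$, with $y\in\Gamma^k$ and $c\in\{0,\ldots,M-1\}$, are exactly the integers.
So the set is defined by the solvability over $\Gamma$ of
\[
\prod_{c\in\{0,\ldots,M-1\}^l}F\big(x,P(y_1)+c_1,\ldots,P(y_l)+c_l\big)=0.
\]

(3) Make the same substitution in a polynomial that defines a non-recursive set of integers.
\end{proof}

\subsection{Rational matrices}\label{sub:padic}
In this subsection we prove the following without using Theorem~\ref{thm:h10}(3).

\begin{prop}\label{prop:rational}
Let $\Gamma\le\GL_n(\Q)$ be finitely generated and not virtually diagonalizable.
Then Hilbert's tenth problem over $\Z$ reduces to the Unit Problem for $\Gamma$.
\end{prop}

Call a subset of $\Q^m$ \emph{Diophantine} if it is the projection of the solution set of a system with unknowns in $\Gamma$ and in $\Q$.
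Such systems are allowed by Proposition~\ref{prop:field}.
Diophantine sets are closed under finite unions, finite intersections and projections.

\begin{lem}\label{lem:local}
If $X\subseteq\Q_p^m$ is first-order definable in the valued field $\Q_p$ with rational parameters, then $X\cap\Q^m$ is Diophantine.
\end{lem}
\begin{proof}
The ring $\Q\cap\Z_p$ is existentially definable in $\Q$~\cite[Chapter~4]{Book}.
By Macintyre's theorem~\cite{Mac}, $X$ is a Boolean combination of conditions ``$f(x)=0$'' and ``$f(x)$ is an $e$-th power'', where $f$ is a polynomial over $\Q$.

The non-zero $e$-th powers form a subgroup of finite index in $\Q_p^\times$, which contains some $1+p^j\Z_p$ with $j\ge1$.
Each coset has a representative $c\in\Q^\times$.
A rational number lies in this coset if and only if it equals $cy^e(1+p^jz)$ for some $y\in\Q^\times$ and $z\in\Q\cap\Z_p$.
So all these conditions and their negations are Diophantine.
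\end{proof}

\paragraph*{Step 1. Reduction to a discrete $p$-adic group.}
If $\Gamma$ has a non-diagonalizable element, then Lemma~\ref{lem:jordan} gives $\Z\subseteq f(\Gamma^2)\subseteq\Z[1/S]$ for a finite set $S$ of primes.
Imposing integrality at the primes in $S$ shows that $\Z$ is Diophantine, and we are done.
By Lemma~\ref{lem:solvable}, we may thus suppose that $\Gamma$ is not virtually solvable.

The identity component $G$ of its Zariski closure then has a non-trivial $\Q$-simple adjoint quotient $H\le\SL_d$.
The image $\Gamma'$ of $\Gamma\cap G$ in $H(\Q)$ is Diophantine and Zariski dense.
It lies in $\SL_d(\Z[1/S_0])$ for a finite set $S_0$ of primes.
Choose a minimal $S\subseteq S_0$ such that
\[
\Delta=\Gamma'\cap\SL_d(\Z[1/S])
\]
is infinite.
The group $\Delta$ is Diophantine by Lemma~\ref{lem:local}.

It is the preimage in $\Gamma'$ of a compact open subgroup of $\prod_{q\in S_0\setminus S}\SL_d(\Q_q)$.
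So it is commensurable with all its $\Gamma'$-conjugates.
The identity component of its Zariski closure is therefore a non-trivial normal $\Q$-subgroup of $H$.
Hence $\Delta$ is Zariski dense in $H$.

If $S=\emptyset$, then Theorem~\ref{thm:integer}(1), applied to $\Delta$, shows that $\Z$ is Diophantine.
Otherwise fix $p\in S$, and let $v$ be the $p$-adic valuation.
By minimality, $\Delta\cap\SL_d(\Z_p)$ is finite, so $\Delta$ is discrete in $\SL_d(\Q_p)$.
It follows that
\begin{equation}\label{eq:torsion}
\text{an element of $\Delta$ whose eigenvalues are all $p$-adic units has finite order.}
\end{equation}
Indeed, all powers of such an element $g$ lie in the compact ring $\Z_p[g]$.

\paragraph*{Step 2. A semigroup on which valuations add.}
For $g\in\Delta$, let $\ell(g)=(\ell_1\le\cdots\le\ell_d)$ list the valuations of its eigenvalues.
Their sum is zero.
Put $J(g)=\{k\mid\ell_k<\ell_{k+1}\}$.

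We have $k\in J(g)$ exactly when $\wedge^kg$ has a single eigenvalue of least valuation, counted with multiplicity.
Denote this eigenvalue by $\mu_k(g)\in\Q_p$.
Its valuation is $\ell_1+\cdots+\ell_k<0$.
As $t\to\infty$, the matrices $\mu_k(g)^{-t}\wedge^kg^t$ converge to a projector $\pi_k(g)$ of rank one.

Choose $a\in\Delta$ such that $J=J(a)$ is maximal under inclusion.
The group $\Delta$ has an element of infinite order by the Tits alternative, so $J\ne\emptyset$ by~\eqref{eq:torsion}.
For each $k\in J$, choose a basis of $\wedge^k\Q_p^d$ in which $\pi_k(a)=E_{11}$.
Let $\Sigma$ be the set of $g\in\Delta$ such that
\[
\wedge^kg\in\Q_p^\times\cdot\Big(E_{11}+p^2\,\M_{\binom dk}(\Z_p)\Big)\qquad\text{for all }k\in J.
\]
This is a semigroup, similar to the Schottky semigroups of Benoist~\cite{Benoist}.

A matrix congruent to $E_{11}$ modulo $p^2$ has exactly one unit eigenvalue, which lies in $1+p^2\Z_p$.
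So for $g\in\Sigma$ we have $J(g)\supseteq J$, and hence $J(g)=J$.
Moreover $\mu_k(g)^{-1}\wedge^kg\equiv E_{11}\pmod{p^2}$ for $k\in J$.
For $g,h\in\Sigma$ and $k\in J$, we obtain
\begin{equation}\label{eq:additive}
\frac{\mu_k(gh)}{\mu_k(g)\mu_k(h)}\in1+p^2\Z_p,\qquad\ell(gh)=\ell(g)+\ell(h).
\end{equation}
The second identity follows from the first.
Indeed, when $J(g)=J$, the vector $\ell(g)$ is a fixed linear function of its partial sums at the indices in $J$.

From now on fix one $k\in J$, and write $\mu,\pi$ for $\mu_k,\pi_k$.

\begin{lem}\label{lem:nonmult}
There are $x,y\in\Sigma$ with $\mu(xy)\ne\mu(x)\mu(y)$.
\end{lem}
\begin{proof}
Let $b\in\Delta$ satisfy $(\wedge^{k'}b)_{11}\ne0$ for all $k'\in J$.
Then $a^tba^{t'}\in\Sigma$ for all large $t,t'$.
In particular $a^t\in\Sigma$ for large $t$.
The Zariski closure of the semigroup $\Sigma$ is a group, so it contains $a$ and every such $b$.
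These elements $b$ are Zariski dense in $H$. Hence so is $\Sigma$.

Suppose that $\mu$ is multiplicative on $\Sigma$, and let $y\in\Sigma$.
For large $t$, the matrix $\mu(a)^{-t}\wedge^k(a^ty)$ has the eigenvalue $\mu(y)\ne0$.
So does its limit $E_{11}\cdot\wedge^ky$, which gives $\mu(y)=(\wedge^ky)_{11}$.

Thus the regular function $y\mapsto(\wedge^ky)_{11}$ is multiplicative on $\Sigma$, and therefore on $H$.
It is a character of the semisimple group $H$, so it is identically $1$.
But its value $\mu(a)$ at $a$ has negative valuation, a contradiction.
\end{proof}

\paragraph*{Step 3. Pairs and their powers.}
Fix $x,y$ as in Lemma~\ref{lem:nonmult}, and put $w=\ell(xy)\ne0$.
Recall that the group $1+p^2\Z_p$ is torsion-free.

\begin{defn}
A \emph{pair} of \emph{weight} $N\ge1$ and \emph{ratio} $u$ is an element $(g,g')\in\Delta^2$ such that
\[
\ell(g)=\ell(g')=Nw,\qquad u=\mu(g)/\mu(g')\in1+p^2\Z_p.
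\]
Here $N$ is an integer. A pair $(h,h')$ of weight $M$ is a \emph{power} of $(g,g')$ if
\[
gh=hg,\qquad g'h'=h'g',\qquad\ell(gh)=\ell(g'h')=(N+M)w.
\]
\end{defn}

For example, for $m\ge1$, the pair $(g^m,g'^m)$ is a power of weight $mN$ and ratio $u^m$.

\begin{lem}\label{lem:exist}
For every $j\ge1$ there is a pair of weight $N\equiv1\pmod{p^j}$ and ratio $u\equiv1\pmod{p^j}$ with $u\ne1$.
\end{lem}
\begin{proof}
Put $s=p^j$, let $t$ be a positive multiple of $s$, and set
\[
g=(xy)^{t+s+1}x^ty^t,\qquad g'=(xy)^{t+1}x^{t+s}y^{t+s}.
\]
Both words contain each letter $2t+s+1$ times.
By~\eqref{eq:additive}, they form a pair of that weight.
As $t\to\infty$, the two quotients
\[
\frac{\mu(g)}{\mu(xy)^{t+s+1}\mu(x)^t\mu(y)^t},\qquad\frac{\mu(g')}{\mu(xy)^{t+1}\mu(x)^{t+s}\mu(y)^{t+s}}
\]
tend to the trace of $\pi(xy)\pi(x)\pi(y)$.
This trace is a unit, because each projector is congruent to $E_{11}$ modulo $p^2$.

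So the ratio tends to $u_0^s$, where $u_0=\mu(xy)/(\mu(x)\mu(y))$ is a non-trivial element of $1+p^2\Z_p$.
We have $u_0^s\ne1$ and $u_0^s\equiv1\pmod{p^j}$.
Any large $t$ will therefore do.
\end{proof}

\begin{lem}\label{lem:rigid}
If a pair of weight $M$ and ratio $u'$ is a power of a pair of weight $N$ and ratio $u$, then $u'^N=u^M$.
\end{lem}
\begin{proof}
Triangularize the commuting matrices $g,h$ simultaneously over $\overline{\Q_p}$.
Let $\xi,\zeta\in\Q^d$ list the valuations of their diagonal entries.
Then $\xi$, $\zeta$ and $\xi+\zeta$ are permutations of $Nw$, $Mw$ and $(N+M)w$.
So equality holds in the Euclidean triangle inequality, and $M\xi=N\zeta$.

By~\eqref{eq:torsion}, the element $g^Mh^{-N}$ has finite order.
Since $\xi$ and $\zeta$ are positively proportional, $\mu(g)$ and $\mu(h)$ are products of diagonal entries over the same $k$ indices.
Hence $\mu(g)^M/\mu(h)^N$ is a root of unity.
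The same holds for $g',h'$.
Thus $u^M/u'^N$ is a root of unity in $1+p^2\Z_p$, so it equals $1$.
\end{proof}

\paragraph*{Step 4. Multiplication on valuations.}
We read off an exponent from an auxiliary sequence whose base is congruent to $1$.
This idea comes from Matiyasevich's definition of exponentiation~\cite{Mat}.
Mariaule~\cite{Mariaule} has given related first-order interpretations of arithmetic in expansions of $\Q_p$ by cyclic groups.

\begin{proof}[Proof of Proposition~\ref{prop:rational}]
Represent a positive integer $m$ by any rational number of valuation $m$.
Equality, addition and constants are Diophantine in this representation.
We show that multiplication is too.

The vector $\ell(g)$ is determined by the Newton polygon of the characteristic polynomial of $g$.
The number $\mu(g)$ is the eigenvalue of $\wedge^kg$ of least valuation.
By Lemma~\ref{lem:local}, being a pair and being a power are therefore Diophantine conditions.
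So is any first-order condition over $\Q_p$ on finitely many weights, ratios and rational numbers.

\emph{Congruences.}
Fix a pair of weight $N_1$ and ratio $u_1\ne1$.
For each $m\ge1$ it has a power of weight $mN_1$.
By Lemma~\ref{lem:rigid}, every such power has ratio $u_1^m$.
Since
\[
v(u_1^m-u_1^{m'})=v(u_1-1)+v(m-m'),
\]
the relation $m\equiv m'\pmod{p^j}$ between positive integers $m,m',j$ is Diophantine.

\emph{From valuations to rational numbers.}
For positive integers $m,j$ and $z\in\Q$, let $R(m,j,z)$ be the following statement.
There are a pair of weight $N$ and ratio $u\ne1$, and a power of it of weight $M$ and ratio $u'$, such that
\[
N\equiv1,\qquad M\equiv m,\qquad u\equiv1,\qquad\frac{u'-1}{u-1}\equiv z\pmod{p^j}.
\]
This relation is Diophantine.
It holds for $z=m$: take the pair $(g,g')$ of Lemma~\ref{lem:exist} and its power $(g^m,g'^m)$.

Conversely, suppose that it holds.
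Then $t=M/N$ lies in $\Z_p$, and $u'=u^t$ by Lemma~\ref{lem:rigid}.
The binomial series gives
\[
z\equiv\frac{u^t-1}{u-1}=t+\binom t2(u-1)+\cdots\equiv t\equiv m\pmod{p^j}.
\]

\emph{Multiplication.}
Let $m_1,m_2,m_3\ge1$ and put $j=m_1+m_2+m_3$.
Then $|m_1m_2-m_3|<p^j$.
So $m_1m_2=m_3$ if and only if there are $z_1,z_2,z_3\in\Q$ with
\[
R(m_i,j,z_i)\quad(i=1,2,3),\qquad v(z_1z_2-z_3)\ge j.
\]
This is a Diophantine condition.
Hence every polynomial equation in positive integers translates effectively into an instance of the Unit Problem.
\end{proof}

\section{Unit equations to commutative S-unit equations}

In this section we prove the decidable half of Theorem~\ref{thm:main} and conclude.

\begin{prop}\label{prop:dec}
If $\Gamma\le\GL_n(\K)$ is finitely generated and virtually diagonalizable, then its Unit Problem is decidable.
\end{prop}
\begin{proof}
Let $a_1,\ldots,a_N$ generate a subgroup of finite index that is diagonalizable over a finite extension $L$ of $\K$.
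Each unknown has the form $c\,a_1^{z_1}\cdots a_N^{z_N}$, where $c$ is one of finitely many coset representatives.
We try all choices of representatives.
Each polynomial in the system then becomes a sum $\sum_ic_i\chi_i(z)$, with $c_i\in L^\times$ and homomorphisms $\chi_i\colon\Z^{kN}\to L^\times$.
It remains to decide emptiness of a Boolean combination of zero sets of such sums.

In characteristic $p$, these sets are effectively $p$-automatic by Theorem~\ref{thm:comm}(1), and we are done.

In characteristic zero, a vanishing sum splits into minimal vanishing subsums.
For each possible subsum, Theorem~\ref{thm:comm}(2) lists the finitely many possible tuples of ratios $\chi_i(z)/\chi_{i'}(z)$.
Prescribing these ratios defines either the empty set or a computable coset of a subgroup of $\Z^{kN}$.
So each zero set is effectively a finite union of cosets.
Emptiness of a Boolean combination of such sets is decidable in Presburger arithmetic.
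\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma$ is virtually diagonalizable, apply Proposition~\ref{prop:dec}.
Otherwise the Unit Problem is undecidable: for $\K=\Q$ by Proposition~\ref{prop:rational}, and for the remaining global fields by Proposition~\ref{prop:field} and Theorem~\ref{thm:h10}(2),(3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:module}]
The group $\Gamma$ is irreducible on $\overline\K^n$.
By Clifford's theorem, its abelian normal subgroups are diagonalizable.
So $\Gamma$ is virtually abelian if and only if it is virtually diagonalizable.

An equation~\eqref{eq:module} is a conjunction of $n$ unit equations.
Conversely, a unit equation is an equation~\eqref{eq:module} by Lemma~\ref{lem:words}.
Now apply Theorem~\ref{thm:main}.
For integer matrices, apply Theorem~\ref{thm:integer}(3) and clear the denominators of $m_0,\ldots,m_r$.
\end{proof}

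\end{document}
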